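\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{A Short Proof of Partial Blow-up in the $SU(3)$ Toda System\\ on Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We consider the $SU(3)$ Toda system with Neumann boundary conditions on a compact Riemann surface. A theorem of Hu, Ahmedou and Bartsch states that each non-degenerate solution of a shadow system gives rise to solutions whose first component blows up at given interior and boundary points, while the second stays bounded from above. We give a short, self-contained proof. Each bubble is obtained from the implicit function theorem on the round sphere, and one integration by parts identifies its Lagrange multiplier. The Toda system then becomes a compact fixed point equation that converges uniformly to the shadow system, and Schauder's theorem applies.

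\tableofcontents

\section{Introduction}

Let $(\Sigma,g)$ be a compact connected Riemann surface of area one, with interior $\mathring\Sigma$, smooth boundary $\partial\Sigma$ and outer unit normal $\nu_g$. We are concerned with the $SU(3)$ Toda system
\begin{equation}\label{toda}
\left\{\begin{array}{ll}
-\Delta_g u_1=2\rho_1\Big(\frac{V_1e^{u_1}}{\int_\Sigma V_1e^{u_1}dv_g}-1\Big)-\rho_2\Big(\frac{V_2e^{u_2}}{\int_\Sigma V_2e^{u_2}dv_g}-1\Big)&\text{in }\mathring\Sigma,\\[2mm]
-\Delta_g u_2=2\rho_2\Big(\frac{V_2e^{u_2}}{\int_\Sigma V_2e^{u_2}dv_g}-1\Big)-\rho_1\Big(\frac{V_1e^{u_1}}{\int_\Sigma V_1e^{u_1}dv_g}-1\Big)&\text{in }\mathring\Sigma,\\[2mm]
\partial_{\nu_g}u_1=\partial_{\nu_g}u_2=0&\text{on }\partial\Sigma.
\end{array}\right.
\end{equation}
Here $\rho_1,\rho_2\ge0$, and $V_1,V_2\in C^{2,\alpha}(\Sigma)$ are positive, with $\alpha\in(0,1)$. We write $\bar f=\int_\Sigma f\,dv_g$ and $\overline{\mathrm H}^1(\Sigma)=\{f\in H^1(\Sigma):\bar f=0\}$. A family of solutions blows up \emph{partially} if one component concentrates and the other remains bounded from above.

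For planar domains with Dirichlet conditions, such families were found by D'Aprile, Pistoia and Ruiz \cite{DPR}. On closed surfaces, Lin, Wei and Yang \cite[Theorem 1.3]{LWY} obtained them from non-degenerate solutions of a shadow system, under an additional non-vanishing condition; see also \cite{LLWY}. Bubbling constructions on closed surfaces also enter the recent degree formulas of Lee, Li, Wei, Yang and Zhang \cite{LLWYZ1,LLWYZ2}, where the weights are chosen generically.

For the Neumann problem \eqref{toda}, partial blow-up is due to Hu, Ahmedou and Bartsch \cite{HAB}, and asymmetric blow-up is treated in \cite{HZ}. The proof in \cite{HAB} is a Lyapunov--Schmidt reduction. It inverts the linearized system around the approximate solution with a logarithmic loss, differentiates the correction with respect to the concentration points, and expands the reduced energy in $C^1$. Our purpose is to prove the main theorem of \cite{HAB} without these three steps.

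Fix integers $m\ge k\ge0$, and let $\Xi_{k,m}$ be the set of $\xi\in\mathring\Sigma^k\times(\partial\Sigma)^{m-k}$ with distinct entries. Put $\varrho_j=8\pi$ for $j\le k$ and $\varrho_j=4\pi$ for $j>k$. With the Green's function $G$ and the Robin function $R$ of Section~\ref{sec:green}, define
\begin{gather*}
G_\xi=\sum_{j=1}^m\varrho_jG(\cdot,\xi_j),\qquad N(f)=\frac{2\rho_2V_2e^{f}}{\int_\Sigma V_2e^f\,dv_g},\\
f_w(\xi)=\sum_{j=1}^m\varrho_j^2R(\xi_j)+\sum_{j=1}^m\sum_{l\ne j}\varrho_j\varrho_lG(\xi_j,\xi_l)+\sum_{j=1}^m\varrho_j\big(2\log V_1-w\big)(\xi_j).
\end{gather*}
The \emph{shadow system} is
\begin{equation}\label{shadow}
\Delta_gw+N\big(w-\tfrac12G_\xi\big)-2\rho_2=0,\qquad \nabla f_w(\xi)=0,
\end{equation}
for $\xi\in\Xi_{k,m}$ and $w\in C^{2,\alpha}(\Sigma)$ with $\bar w=0$ and $\partial_{\nu_g}w=0$. The hypothesis of \cite{HAB} is the following.
\begin{itemize}
\item[(C1)] \emph{The pair $(w^*,\xi^*)$ solves \eqref{shadow} and is non-degenerate: the linearization of \eqref{shadow} with respect to $(w,\xi)$ at $(w^*,\xi^*)$ has trivial kernel.}
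\end{itemize}

\begin{thm}\label{main}
Let $m\ge k\ge0$ and $\rho_2\ge0$, and assume {\rm(C1)}. For every small $\lambda>0$ there are $\xi^\lambda\in\Xi_{k,m}$, $\rho_1^\lambda>0$ and a classical solution $(u_1^\lambda,u_2^\lambda)$ of \eqref{toda}, with zero means and parameters $(\rho_1^\lambda,\rho_2)$, such that the following hold as $\lambda\to0$.
\begin{itemize}
\item[\rm(i)] $\xi^\lambda\to\xi^*$, $\rho_1^\lambda\to2\pi(k+m)$, and, in the sense of measures on $\Sigma$,
\[
2\rho_1^\lambda\frac{V_1e^{u_1^\lambda}}{\int_\Sigma V_1e^{u_1^\lambda}dv_g}\to\sum_{j=1}^m\varrho_j\delta_{\xi_j^*}.
\]
\item[\rm(ii)] $u_2^\lambda$ is uniformly bounded from above, and
\[
u_2^\lambda=w^*-\frac12\sum_{j=1}^m\varrho_jG(\cdot,\xi_j^\lambda)+o(1)
\]
in $W^{1,q}(\Sigma)$ for $1\le q<2$ and in $C^1_{\rm loc}(\Sigma\setminus\{\xi_1^*,\dots,\xi_m^*\})$.
\item[\rm(iii)] Let $PU_j$ be the projected bubble \eqref{PU}, which is centered at $\xi_j^\lambda$ and has width comparable to $\sqrt\lambda$. Then
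\[
u_2^\lambda=w^*-\frac12\sum_{j=1}^mPU_j+o(1)\quad\text{in }\overline{\mathrm H}^1(\Sigma).
\]
\end{itemize}
\end{thm}

\begin{rem}
Theorem~\ref{main} is \cite[Theorem 1.1]{HAB} without the restriction $\rho_2\notin2\pi\mathbb N$. The wording differs in two respects.

First, the expansion in (ii) is stated there in $\overline{\mathrm H}^1(\Sigma)$. This cannot hold literally, because $G(\cdot,\xi_j)\notin H^1(\Sigma)$. The construction in \cite{HAB} yields the expansion with projected bubbles, as in (iii). We therefore prove both (ii) and (iii).

Second, the statement there has $z(\cdot,\xi^\lambda)$ in place of $w^*$, where $\xi\mapsto z(\cdot,\xi)\in C^{2,\alpha}(\Sigma)$ is a continuous branch of solutions of the first equation of \eqref{shadow} through $w^*$. Whenever this branch exists, $z(\cdot,\xi^\lambda)\to w^*$, so the two are interchangeable in (ii) and (iii). In \cite{HAB} the branch comes from the non-degeneracy of the first equation at fixed $\xi$, which is regarded as a consequence of (C1). We do not use this implication. Even without a branch, (ii) holds with $\xi^\lambda$ replaced by $\xi^*$, where $z(\cdot,\xi^*)=w^*$.
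\end{rem}

We use the standard substitution $u_1=u-\frac12w$, $u_2=w-\frac12u$ (compare \cite{LWY}). Up to additive constants, it reduces \eqref{toda} to
\begin{equation}\label{uw}
-\Delta_gu=\lambda V_1e^{u-w/2}-2\rho_1,\qquad -\Delta_gw=N\big(w-\tfrac12u\big)-2\rho_2,
\end{equation}
with Neumann conditions. Near each concentration point, the first equation has the form $-\Delta v=\lambda e^{h+v}$. We solve it in the whole plane, for an arbitrary bounded Lipschitz function $h$, up to a multiplier $b\in\R^2$. The mass of $v$ is left free, so dilations cause no obstruction and the width of the bubble can be prescribed explicitly. An exact identity shows that $b$ tends to the gradient of $h$ at the center of the bubble. After this, only continuity and uniform convergence are needed.

Several of these ideas have precedents. Solving Liouville's equation near the concentration points and then matching goes back to Baraket and Pacard \cite{BP}. The splitting into a problem on the whole plane and an outer problem is the inner--outer gluing scheme, used with Liouville bubbles in \cite{DDMW}. Logarithmically growing corrections appear together with the implicit function theorem in \cite{CI}. Multipliers on the sphere are computed from the Kazdan--Warner identity \cite{KW} by Chang and Yang \cite{CY}. Our contribution is to combine these devices so that the shadow system is the uniform limit of the gluing map. No result of these papers, or of \cite{HAB}, is used in the proof.

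\section{Preliminary}

\subsection{The isothermal coordinates and Green's functions}\label{sec:green}

Let $\cG f$ be the solution with zero mean of $-\Delta_g\phi=f-\bar f$, $\partial_{\nu_g}\phi=0$. By elliptic regularity \cite{ADN}, $\cG$ is bounded from $L^q$ to $W^{2,q}$ for $1<q<\infty$, and from $C^{l,\alpha}$ to $C^{l+2,\alpha}$ for $l\ge0$. In particular,
\begin{equation}\label{compact}
\cG:L^\infty(\Sigma)\to Y:=C^{1,1/2}(\Sigma)\quad\text{is compact.}
\end{equation}
The Green's function $G$ is the symmetric kernel of $\cG$. For $a\in\Sigma$, the function $G(\cdot,a)$ has zero mean and solves $-\Delta_gG(\cdot,a)=\delta_a-1$ weakly with the Neumann condition. The Robin function is
\[
R(a)=\lim_{x\to a}\Big(G(x,a)+\frac4{\varrho(a)}\log d_g(x,a)\Big),
\]
where $\varrho(a)=8\pi$ in $\mathring\Sigma$ and $\varrho(a)=4\pi$ on $\partial\Sigma$.

Write $B_r=\{x\in\R^2:|x|<r\}$. We fix disjoint isothermal charts $D_j$ centered at the points $\xi_j^*$ (see \cite{YZ} for boundary points). After a dilation, $D_j=B_4$ for $j\le k$, while $D_j=B_4\cap\{x_2\ge0\}$ for $j>k$, with $\partial\Sigma$ given by $x_2=0$. In $D_j$ we have $g=e^{\varphi_j}|dx|^2$ and $\Delta_g=e^{-\varphi_j}\Delta$, and the Neumann condition says that $\partial_2$ vanishes on $x_2=0$.

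We identify a configuration $\xi$ near $\xi^*$ with a vector of $\R^{m+k}$, so that $\xi_j\in\R^2$ for $j\le k$ and $\xi_j\in\R\times\{0\}$ for $j>k$. We always assume $|\xi_j|\le1$. Accordingly, $\nabla'$ means $\nabla$ in $D_j$ if $j\le k$, and $(\partial_1,0)$ if $j>k$.

Let $\chi_j:D_j\to[0,1]$ be smooth and radial, equal to $1$ in $B_2$ and supported in $B_3$. Set
\[
\Omega=\Sigma\setminus\bigcup_j(D_j\cap B_2),\qquad \Gamma_j=-4\log|x-\xi_j|,\qquad H_\xi=G_\xi-\sum_j\chi_j\Gamma_j .
\]

\begin{lem}\label{green}
The functions $H_\xi$ and $e^{-G_\xi/2}$ are smooth in $(x,\xi)$, and $\partial_{\nu_g}H_\xi=0$. For $w\in C^1(\Sigma)$,
\begin{equation}\label{balance}
\nabla'_{\xi_j}f_w(\xi)=2\varrho_j\nabla'\big(H_\xi+\varphi_j+\log V_1-\tfrac12w\big)(\xi_j).
\end{equation}
\end{lem}

\begin{proof}
The flux of $-\nabla\Gamma_j$ through a small circle or half circle around $\xi_j$ is $\varrho_j$, and $\chi_j\Gamma_j$ satisfies the Neumann condition. Hence $H^j(\cdot,\xi_j):=\varrho_jG(\cdot,\xi_j)-\chi_j\Gamma_j$ solves the homogeneous Neumann problem for
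\[
-\Delta_gH^j=2\langle\nabla\chi_j,\nabla\Gamma_j\rangle_g+\Gamma_j\Delta_g\chi_j-\varrho_j .
\]
The right side is smooth in $(x,\xi_j)$. The mean $-\int\chi_j\Gamma_j\,dv_g$ is smooth in $\xi_j$, as one sees by translating the variable of integration. So $H^j$ is smooth, and so are $H_\xi=\sum_jH^j(\cdot,\xi_j)$ and $e^{-G_\xi/2}=e^{-H_\xi/2}\prod_j|x-\xi_j|^{2\chi_j}$.

Since $d_g(x,a)/|x-a|\to e^{\varphi_j(a)/2}$ as $x\to a$, we have $\varrho_jR(a)=H^j(a,a)+2\varphi_j(a)$ for every admissible position $a$ of $\xi_j$. On pairs of such positions $H^j$ is symmetric, and therefore
\[
\nabla'(\varrho_j^2R)(\xi_j)=2\varrho_j\nabla'\big(H^j(\cdot,\xi_j)+\varphi_j\big)(\xi_j).
\]
The double sum in $f_w$ contributes $2\varrho_j\sum_{l\ne j}\nabla'H^l(\cdot,\xi_l)$ at $\xi_j$, because $H^l(\cdot,\xi_l)=\varrho_lG(\cdot,\xi_l)$ in $D_j$. Adding the derivative of the last sum gives \eqref{balance}.
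\end{proof}

\subsection{The shadow system as a fixed point equation}

Let $X=Y\times Y\times\R^{m+k}$ with the sum norm, and let $\cB$ be the closed unit ball around $p^*=(0,w^*,\xi^*)$. For $p=(\psi,w,\xi)\in\cB$, put
\begin{equation}\label{hj}
h_j=\chi_j\big(H_\xi+\varphi_j+\log V_1+\psi-\tfrac12w\big)\quad\text{in }D_j,
\end{equation}
and
\[
T_0(p)=\Big(0,\ \cG N\big(w-\tfrac12\psi-\tfrac12G_\xi\big),\ \big(\xi_j+\nabla'h_j(\xi_j)\big)_{j=1}^m\Big).
\]

\begin{lem}\label{limit}
Assume {\rm(C1)}. Then $T_0(p^*)=p^*$ and $T_0$ is Fr\'echet differentiable at $p^*$. The derivative $A=T_0'(p^*)$ is compact, and $I-A$ is invertible.
\end{lem}

\begin{proof}
If $w\in C^{2,\alpha}$ has zero mean and satisfies the Neumann condition, then \eqref{balance} gives
\begin{equation}\label{equiv}
(T_0-I)(0,w,\xi)=\Big(0,\ \cG\big(\Delta_gw+N(w-\tfrac12G_\xi)-2\rho_2\big),\ \Big(\frac{\nabla'_{\xi_j}f_w(\xi)}{2\varrho_j}\Big)_j\Big).
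\end{equation}
In particular, $T_0(p^*)=p^*$.

By Lemma~\ref{green}, the map $p\mapsto N(w-\frac12\psi-\frac12G_\xi)$ is continuously differentiable with values in $C^1(\Sigma)$. For the last component of $T_0$, put $\eta=\psi-\frac12(w-w^*)$. Then
\[
\nabla'h_j(\xi_j)=\nabla'\big(H_\xi+\varphi_j+\log V_1-\tfrac12w^*\big)(\xi_j)+\nabla'\eta(\xi_j^*)+O\big(\|\eta\|_Y|\xi_j-\xi_j^*|^{1/2}\big).
\]
The first term is $C^1$ in $\xi$, the second is linear in $p-p^*$, and the third is $O(\|p-p^*\|^{3/2})$. So $A$ exists, and it is compact by \eqref{compact}.

Suppose that $A$ fixes $(\dot\psi,\dot w,\dot\xi)$. Then $\dot\psi=0$ and $\dot w\in\cG(C^1(\Sigma))$. Thus $\dot w$ lies in $C^{2,\alpha}$, has zero mean and satisfies the Neumann condition. Differentiate \eqref{equiv} along $(w^*+t\dot w,\xi^*+t\dot\xi)$ at $t=0$. Since $\cG$ is injective on functions with zero mean, $(\dot w,\dot\xi)$ solves the linearized shadow system. It vanishes by (C1), and the Fredholm alternative completes the proof.
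\end{proof}

\section{The one-bubble problem}

\subsection{The linearized problem}

Let
\[
U(y)=\log\frac8{(1+|y|^2)^2},\qquad\text{so that}\qquad-\Delta U=e^U\ \text{ in }\R^2 .
\]
With the metric $e^U|dy|^2$, the space $\bS=\R^2\cup\{\infty\}$ is a round sphere of radius $\sqrt2$. Its area element is $d\sigma=e^Udy$, its area is $8\pi$, and its Laplacian is $\Delta_\bS=e^{-U}\Delta$. The symbols $\nabla$ and $\partial_i$ remain Euclidean. The kernel of $\Delta_\bS+1$ consists of the first spherical harmonics, and is spanned by
\[
Z_0=\frac{1-|y|^2}{1+|y|^2},\qquad Z_1=\partial_1U,\qquad Z_2=\partial_2U .
\]
Let $\mathcal Z^\perp$ be the space of $\phi\in W^{2,3}(\bS)$ with $\int\phi Z_i\,d\sigma=0$ for $i=0,1,2$. Note that $W^{2,3}(\bS)\subset C^1(\bS)$.

\begin{lem}\label{linear}
The operator $L(\phi,\tau,c)=(\Delta_\bS+1)\phi+\tau(U-1)+c\cdot\nabla U$ is an isomorphism from $\mathcal Z^\perp\times\R\times\R^2$ onto $L^3(\bS)$.
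\end{lem}

\begin{proof}
The operator $\Delta_\bS+1$ maps $\mathcal Z^\perp$ isomorphically onto the functions in $L^3(\bS)$ that are orthogonal to $Z_0,Z_1,Z_2$. It remains to show that the matrix of the products of $U-1,Z_1,Z_2$ with $Z_0,Z_1,Z_2$ is invertible. By parity it is diagonal, and its last two diagonal entries are positive. Since $U=\log2+2\log(1+Z_0)$ and $\int Z_0\,d\sigma=0$, the first entry is $2\int Z_0\log(1+Z_0)\,d\sigma>0$.
\end{proof}

\subsection{Nonlinear problem}

For $M>0$, let $\mathcal H_M$ be the set of functions $h:\R^2\to[-M,M]$ with Lipschitz constant at most $M$. We give it the topology of uniform convergence.

\begin{prop}\label{bubble}
There are $\lambda_0,C>0$, depending only on $M$, with the following property. For $\lambda\in(0,\lambda_0)$, $h\in\mathcal H_M$ and $a\in\overline{B_1}$, define $\delta>0$ by
\[
8\delta^2=\lambda e^{h(a)} .
\]
Then one can assign to $(\lambda,h,a)$ a function $v\in W^{2,3}_{\rm loc}(\R^2)$ and a vector $b\in\R^2$ such that:
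\begin{itemize}
\item[\rm(a)] $\displaystyle-\Delta v=\lambda e^{h+v}+\frac3{4\delta}\,b\cdot(\nabla e^U)\Big(\frac{x-a}\delta\Big)$ in $\R^2$.
\item[\rm(b)] $v=-2\log(\delta^2+|x-a|^2)+\omega$, where, in $B_4$,
\[
|\omega|\le C\delta^{1/4}|\log\delta|,\qquad|\nabla\omega|\le\frac{C\delta^{1/4}}{\delta+|x-a|}.
\]
\item[\rm(c)] $|b|\le C$. If, for some $i\in\{1,2\}$, $\partial_ih$ is $\frac12$-H\"older continuous with constant $M$, then $|b_i-\partial_ih(a)|\le C\delta^{1/4}$ for this $i$.
\item[\rm(d)] If $h$ is even in $x_2$ and $a_2=0$, then $v$ is even in $x_2$ and $b_2=0$.
\item[\rm(e)] For fixed $\lambda$, the map $(h,a)\mapsto(v,b)\in C^1(\overline{B_4})\times\R^2$ is continuous.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1. An equation on the sphere.} For $K\in L^6(\bS)$, consider
\begin{equation}\label{sphere}
\Delta_\bS\phi+Ke^{\tau U+\phi}-1-\tau+c\cdot\nabla U=0,\qquad(\phi,\tau,c)\in\mathcal Z^\perp\times\R\times\R^2 .
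\end{equation}
Since $e^{|U|}\le C(1+|y|)^4$, we have $e^{t|U|}\in L^6(\bS)$ for $t<\frac1{12}$. So the power series of $\tau\mapsto e^{\tau U}$ converges in $L^6(\bS)$ for $|\tau|<\frac1{12}$. By H\"older's inequality, the left side of \eqref{sphere} is then a smooth function of $(\phi,\tau,c,K)$ near $(0,0,0,1)$, with values in $L^3(\bS)$. It vanishes at that point, and its derivative in $(\phi,\tau,c)$ there is $L$.

By Lemma~\ref{linear} and the implicit function theorem, \eqref{sphere} has a unique small solution for every $K$ near $1$ in $L^6(\bS)$. This solution is a Lipschitz function of $K$, and it is zero for $K=1$.

We take $K(y)=e^{h(a+\delta y)-h(a)}$. Then $|K-1|\le C\min\{1,\delta|y|\}\le C(\delta|y|)^{1/4}$, and $|y|^{1/4}\in L^6(\bS)$. For small $\lambda$ we therefore obtain a solution with
\begin{equation}\label{small}
\|\phi\|_{C^1(\bS)}+|\tau|+\|Ke^{\tau U+\phi}-1\|_{L^3(\bS)}\le C\delta^{1/4}.
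\end{equation}

\emph{Step 2. Return to the plane.} Put $Q=(1+\tau)U+\phi$. Multiplied by $e^U$, equation \eqref{sphere} becomes
\begin{equation}\label{plane}
-\Delta Q=Ke^Q+c\cdot\nabla e^U\quad\text{in }\R^2 .
\end{equation}
With $y=(x-a)/\delta$, define
\[
v(x)=Q(y)-\log(8\delta^4),\qquad b=\frac{4c}{3\delta}.
\]
The choice of $\delta$ gives $\lambda e^{h+v}=\delta^{-2}Ke^Q$, so (a) is \eqref{plane}.

The formula in (b) holds with $\omega(x)=(\tau U+\phi)(y)$. We have $|\nabla U|\le C(1+|y|)^{-1}$ and $|\nabla\phi|\le Ce^{U/2}\|\phi\|_{C^1(\bS)}$, so \eqref{small} gives
\begin{equation}\label{grad}
|\nabla(\tau U+\phi)|\le C\delta^{1/4}(1+|y|)^{-1}\quad\text{in }\R^2 .
\end{equation}
Moreover, $|U(y)|\le C|\log\delta|$ for $x\in B_4$. This proves (b).

Under the assumptions of (d), $K$ is even in $y_2$. Then $(\phi(y_1,-y_2),\tau,(c_1,-c_2))$ is also a small solution of \eqref{sphere}, and uniqueness gives (d). Finally, $K\in L^6(\bS)$ depends continuously on $(h,a)$ by dominated convergence, which gives (e).

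\emph{Step 3. The multiplier.} Multiply \eqref{plane} by $\partial_iQ$ and integrate over $B_r$, using
\[
\Delta Q\,\partial_iQ=\operatorname{div}\big(\partial_iQ\,\nabla Q-\tfrac12|\nabla Q|^2e_i\big),\qquad Ke^Q\partial_iQ=\partial_i(Ke^Q)-e^Q\partial_iK .
\]
Since $|\nabla Q|=O(|y|^{-1})$ and $Ke^Q=O(|y|^{-3})$, the boundary terms tend to zero as $r\to\infty$. As $\partial_iK=\delta K\,\partial_ih(a+\delta y)$, we are left with
\begin{equation}\label{KW}
\sum_{l=1}^2c_l\int\partial_lU\,\partial_iQ\,d\sigma=\delta\int\partial_ih(a+\delta y)\,Ke^{\tau U+\phi}\,d\sigma .
\end{equation}
We have $\int|\nabla U|^2d\sigma=\int e^{2U}dy=\frac{64\pi}3$. By symmetry and \eqref{grad}, the matrix on the left of \eqref{KW} is therefore $\frac{32\pi}3I+O(\delta^{1/4})$. Divide by $\delta$ and use \eqref{small} on the right. This yields
\[
8\pi b_i+O(\delta^{1/4}|b|)=\int\partial_ih(a+\delta y)\,d\sigma+O(\delta^{1/4}),\qquad i=1,2 .
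\]
Hence $|b|\le C$. If $\partial_ih$ is H\"older continuous as in (c), the last integral equals $8\pi\partial_ih(a)+O(\delta^{1/2})$. This proves (c).
\end{proof}

\section{The gluing map and its limit}

Let $p=(\psi,w,\xi)\in\cB$. We extend the function $h_j$ of \eqref{hj} to $\R^2$, first evenly in $x_2$ if $j>k$, and then by zero. There is an $M$, independent of $p$, such that $h_j\in\mathcal H_M$ and $\nabla'h_j$ is $\frac12$-H\"older continuous with constant $M$.

Apply Proposition~\ref{bubble} with $h=h_j$ and $a=\xi_j$, and call the results $\delta_j,v_j,\omega_j,b_j$. The widths $\delta_j$ are comparable to $\sqrt\lambda$. For $j>k$, part (d) shows that $b_j\in\R\times\{0\}$ and that $\chi_jv_j$ satisfies the Neumann condition. Define
\begin{align}
u&=H_\xi+\sum_j\chi_jv_j+\psi=G_\xi+\sum_j\chi_j(v_j-\Gamma_j)+\psi,\label{u}\\
E&=\mathbf 1_\Omega\Big(\lambda V_1e^{u-w/2}+\Delta_g\sum_j\chi_j(v_j-\Gamma_j)\Big).\label{E}
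\end{align}
The function $h_j$ was chosen so that
\begin{equation}\label{core}
\lambda V_1e^{u-w/2}=e^{-\varphi_j}\lambda e^{h_j+v_j}\quad\text{in }D_j\cap B_2 .
\end{equation}
The gluing map is
\[
T_\lambda:\cB\to X,\qquad T_\lambda(p)=\Big(\cG E,\ \cG N\big(w-\tfrac12u\big),\ (\xi_j+b_j)_{j=1}^m\Big).
\]

\begin{lem}\label{convergence}
For small $\lambda$, the map $T_\lambda$ is continuous and has relatively compact range. As $\lambda\to0$, we have $\|E\|_{L^\infty}\to0$ and $\|T_\lambda(p)-T_0(p)\|\to0$, uniformly in $p\in\cB$.
\end{lem}

\begin{proof}
All estimates below are uniform in $p$. By Proposition~\ref{bubble}(b),
\begin{equation}\label{difference}
v_j-\Gamma_j=\omega_j-2\log\Big(1+\frac{\delta_j^2}{|x-\xi_j|^2}\Big).
\end{equation}
On $B_4\setminus B_2$ we have $|x-\xi_j|\ge1$, so this difference tends to $0$ in $C^1$. On the same set $\Delta\Gamma_j=0$, and $\Delta v_j=O(\lambda)$ by parts (a)--(c), because $|\nabla e^U|\le C|y|^{-5}$. Since $u$ is bounded on $\Omega$, it follows that $\|E\|_{L^\infty}\to0$.

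Next,
\[
e^{-u/2}=e^{-(H_\xi+\psi)/2}\prod_j\big(\delta_j^2+|x-\xi_j|^2\big)^{\chi_j}e^{-\chi_j\omega_j/2},
\]
and so
\begin{equation}\label{exp}
\big\|e^{-u/2}-e^{-(G_\xi+\psi)/2}\big\|_{L^\infty(\Sigma)}\to0 .
\end{equation}
The integrals $\int V_2e^{w-(G_\xi+\psi)/2}dv_g$ are bounded away from zero. Hence $N(w-\frac12u)-N(w-\frac12\psi-\frac12G_\xi)\to0$ in $L^\infty$. Finally, $b_j-\nabla'h_j(\xi_j)\to0$ by parts (c) and (d). Together with \eqref{compact}, this proves the convergence.

Now fix a small $\lambda$. Then $E\in L^\infty$, $N(w-\frac12u)\in L^\infty$ and $b_j$ are bounded on $\cB$. They depend continuously on $p$ by part (e), with $\Delta v_j$ expressed through (a). So continuity and compactness follow from \eqref{compact}.
\end{proof}

\begin{lem}\label{solution}
If $T_\lambda(p)=p$, then $(u,w)$ is a classical solution of \eqref{uw} with Neumann conditions, and
\begin{equation}\label{mass}
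2\rho_1=\lambda\int_\Sigma V_1e^{u-w/2}\,dv_g=4\pi(k+m)+\bar E .
\end{equation}
\end{lem}

\begin{proof}
The second component of the fixed point equation gives the equation for $w$. The other two give $\psi=\cG E$ and $b_j=0$ for all $j$. In particular, $u\in W^{2,3}(\Sigma)$ satisfies the Neumann condition.

Away from its poles, $-\Delta_gG_\xi=-\sum_j\varrho_j=-4\pi(k+m)$. We claim that
\[
-\Delta_g(u-\psi)=\lambda V_1e^{u-w/2}-4\pi(k+m)-E\quad\text{a.e. in }\Sigma .
\]
On $\Omega$ this is the definition \eqref{E}. In $D_j\cap B_2$ we have $E=0$ and $\Delta\Gamma_j=0$ away from $\xi_j$. There the claim follows from \eqref{core} and Proposition~\ref{bubble}(a) with $b_j=0$.

Adding $-\Delta_g\psi=E-\bar E$ gives the first equation of \eqref{uw} with $2\rho_1=4\pi(k+m)+\bar E$. Integrating it over $\Sigma$ gives \eqref{mass}. Both right sides in \eqref{uw} are $C^1$, so $u,w\in C^{2,\alpha}(\Sigma)$.
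\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1. Existence.} By Lemma~\ref{limit}, there is $r_0\in(0,1)$ such that
\[
\big\|(I-A)^{-1}\big(T_0(p)-p^*-A(p-p^*)\big)\big\|\le\tfrac12\|p-p^*\|\quad\text{for }\|p-p^*\|\le r_0 .
\]
Put $r_\lambda=2\|(I-A)^{-1}\|\sup_{\cB}\|T_\lambda-T_0\|$, which tends to $0$ by Lemma~\ref{convergence}. Once $r_\lambda\le r_0$, the map
\[
p\mapsto p^*+(I-A)^{-1}\big(T_\lambda(p)-p^*-A(p-p^*)\big)
\]
sends the closed ball of radius $r_\lambda$ around $p^*$ into itself. It is continuous, and its range is relatively compact because $T_\lambda$ and $A$ are compact. By Schauder's theorem \cite[Corollary 11.2]{GT}, it has a fixed point, which is also a fixed point of $T_\lambda$.

Denote this point by $(\psi,w,\xi)$, suppressing $\lambda$. Then $\psi\to0$ and $w\to w^*$ in $Y$, and $\xi\to\xi^*$. With $u$ and $\rho_1$ from Lemma~\ref{solution}, set
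\[
u_1^\lambda=u-\bar u-\tfrac12w,\qquad u_2^\lambda=w-\tfrac12(u-\bar u),\qquad\rho_1^\lambda=\rho_1,\qquad\xi^\lambda=\xi .
\]
These functions have zero mean, and
\[
2\rho_1^\lambda\frac{V_1e^{u_1^\lambda}}{\int_\Sigma V_1e^{u_1^\lambda}dv_g}=\lambda V_1e^{u-w/2},\qquad N(u_2^\lambda)=N\big(w-\tfrac12u\big).
\]
Hence \eqref{uw} shows that they solve \eqref{toda}.

\emph{Step 2. Proof of {\rm(i)}.} By \eqref{mass} and Lemma~\ref{convergence}, $\rho_1^\lambda\to2\pi(k+m)$. Let
\[
U_j=\log\frac{8\delta_j^2}{(\delta_j^2+|x-\xi_j|^2)^2}.
\]
The density $\lambda V_1e^{u-w/2}$ is $O(\lambda)$ on $\Omega$. In $D_j\cap B_2$, \eqref{core} and Proposition~\ref{bubble}(b) give
\[
\lambda V_1e^{u-w/2}\,dv_g=e^{h_j-h_j(\xi_j)+\omega_j}\,e^{U_j}\,dx .
\]
Here $h_j$ is uniformly Lipschitz, $\omega_j\to0$ uniformly, and $e^{U_j}dx\to\varrho_j\delta_{\xi_j^*}$ on the disc or half disc. This proves (i).

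\emph{Step 3. Proof of {\rm(ii)}.} By Proposition~\ref{bubble}(b),
\begin{equation}\label{H1}
\|\omega_j\|_{H^1(B_4)}\le C\delta_j^{1/4}|\log\delta_j|\to0 ,
\end{equation}
and $\omega_j\to0$ in $C^1$ away from $\xi_j^*$. The logarithmic term in \eqref{difference} also tends to $0$ in $C^1$ away from $\xi_j^*$. It tends to $0$ in $W^{1,q}(B_4)$ for $q<2$ by dominated convergence, since its gradient is bounded by $4/|x-\xi_j|$.

By \eqref{u}, therefore, $u-G_\xi\to0$ in both topologies of (ii). As $G_\xi$ has zero mean, also $\bar u\to0$. This gives the expansion in (ii), and the upper bound follows from \eqref{exp}.

\emph{Step 4. Proof of {\rm(iii)}.} The projected bubbles are
\begin{equation}\label{PU}
PU_j=\cG\big(\chi_je^{-\varphi_j}e^{U_j}\big).
\end{equation}
Let $W=H_\xi-2\sum_j\chi_j\log(\delta_j^2+|x-\xi_j|^2)$. Then $u-W=\sum_j\chi_j\omega_j+\psi$ tends to $0$ in $H^1(\Sigma)$, by \eqref{H1}. The function $W$ satisfies the Neumann condition, and
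\[
-\Delta_gW=\sum_j\chi_je^{-\varphi_j}e^{U_j}-4\pi(k+m)+O(\lambda)\quad\text{in }L^\infty(\Sigma).
\]
Indeed, there is no error term outside $\Omega$, while on $\Omega$ we have $W-G_\xi=O(\lambda)$ in $C^2$ and $\chi_je^{U_j}=O(\lambda)$. Applying $\cG$ gives $W-\overline W=\sum_jPU_j+O(\lambda)$ in $Y$. Hence $u-\bar u=\sum_jPU_j+o(1)$ in $\overline{\mathrm H}^1(\Sigma)$. Since $w\to w^*$ in $Y$, this proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I. \emph{Comm. Pure Appl. Math.}, 12:623--727, 1959.

\bibitem{BP} S. Baraket and F. Pacard. Construction of singular limits for a semilinear elliptic equation in dimension 2. \emph{Calc. Var. Partial Differential Equations}, 6:1--38, 1997.

\bibitem{CI} D. Chae and O. Yu. Imanuvilov. The existence of non-topological multivortex solutions in the relativistic self-dual Chern--Simons theory. \emph{Comm. Math. Phys.}, 215:119--142, 2000.

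\bibitem{CY} S.-Y. A. Chang and P. C. Yang. A perturbation result in prescribing scalar curvature on $S^n$. \emph{Duke Math. J.}, 64:27--69, 1991.

\bibitem{DPR} T. D'Aprile, A. Pistoia and D. Ruiz. A continuum of solutions for the $SU(3)$ Toda system exhibiting partial blow-up. \emph{Proc. Lond. Math. Soc.}, 111:797--830, 2015.

\bibitem{DDMW} J. D\'avila, M. del Pino, M. Musso and J. Wei. Gluing methods for vortex dynamics in Euler flows. \emph{Arch. Ration. Mech. Anal.}, 235:1467--1530, 2020.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, Berlin, 2001.

\bibitem{HAB} Z. Hu, M. Ahmedou and T. Bartsch. Partial blow-up phenomena in the $SU(3)$ Toda system on Riemann surfaces. arXiv:2408.17372, 2024.

\bibitem{HZ} Z. Hu and M. Zhu. Blow-up solutions for general Toda systems on Riemann surfaces. arXiv:2602.04777, 2026.

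\bibitem{KW} J. L. Kazdan and F. W. Warner. Curvature functions for compact 2-manifolds. \emph{Ann. of Math.}, 99:14--47, 1974.

\bibitem{LLWYZ1} Y. Lee, H. Li, J. Wei, W. Yang and L. Zhang. The topological degree of the regular $SU(3)$ Toda system. arXiv:2611.20013, 2026.

\bibitem{LLWYZ2} Y. Lee, H. Li, J. Wei, W. Yang and L. Zhang. Degree counting for singular $SU(3)$ Toda systems. arXiv:2611.40595, 2026.

\bibitem{LLWY} Y. Lee, C.-S. Lin, J. Wei and W. Yang. Degree counting and shadow system for Toda system of rank two: one bubbling. \emph{J. Differential Equations}, 264:4343--4401, 2018.

\bibitem{LWY} C.-S. Lin, J. Wei and W. Yang. Degree counting and shadow system for $SU(3)$ Toda system: one bubbling. arXiv:1408.5802, 2014.

\bibitem{YZ} Y. Yang and J. Zhou. Blow-up analysis involving isothermal coordinates on the boundary of compact Riemann surface. \emph{J. Math. Anal. Appl.}, 504:125440, 2021.

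\end{thebibliography}
\end{document}
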